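\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Irreducible generic Gelfand--Tsetlin modules]{A short proof of the classification of irreducible generic Gelfand--Tsetlin modules of $\gl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Futorny, Grantcharov and Ramirez that classifies the irreducible generic Gelfand--Tsetlin $\gl(n)$-modules and describes their tableaux bases. The bases come from one chain of inequalities, and the completeness of the list from one identity in the enveloping algebra.
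\end{abstract}

\keywords{Gelfand--Tsetlin modules; Gelfand--Tsetlin formulas; tableaux bases}
\subjclass[2020]{17B10, 17B35}
\maketitle

\section{Introduction}

The formulas of Gelfand and Tsetlin~\cite{GT} describe the irreducible finite-dimensional $\gl(n)$-modules in bases of triangular tableaux. These bases diagonalize a commutative subalgebra $\Gamma$ of the enveloping algebra. Drozd, Futorny and Ovsienko~\cite{DFO} studied the modules that split into generalized eigenspaces of $\Gamma$, called \emph{Gelfand--Tsetlin modules}. They showed that the same formulas define infinite-dimensional modules on \emph{generic} tableaux, for which no denominator can vanish.

The irreducible generic Gelfand--Tsetlin modules were classified by Futorny, Grantcharov and Ramirez~\cite[Theorem~6.14]{FGR}. To a tableau they attach a set $\Omega^+$, which records the nonnegative integer differences between consecutive rows. The irreducible module containing a generic tableau has as a basis those integer shifts of the tableau that have the same top row and the same $\Omega^+$. Quantum groups were later treated in~\cite{FRZ}, and relation modules in~\cite{CPR}. Arbitrary characters of $\Gamma$ have been studied by much deeper methods, see~\cite{Web}.

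The theorem has two substantial ingredients. The first is that tableaux with the same $\Omega^+$ generate each other. The irreducible subquotients correspond to the connected components of a graph of unit moves (see~\cite[Section~3.3]{EMV}), so one has to produce paths in this graph. In~\cite[Lemma~6.3]{FGR} this is done by analyzing sign patterns along maximal chains of entries. The shortest treatment we know is that of Costa, Pinto and Ramirez~\cite[Propositions~4.6 and~4.10]{CPR}. They take the top vertex of a maximal chain in a directed graph and distinguish two cases within an induction. A second induction then reduces to moves of one entry, which are broken into unit steps. Acyclic oriented graphs and their sources also appear in the study of cyclic submodules in~\cite[Section~4]{FGRZ}.

The second ingredient is that a generic character of $\Gamma$ occurs in only one irreducible module. It is what turns a description of subquotients into a classification. In~\cite[Theorem~5.5]{FGR} it is deduced from a multiplicity bound, which belongs to the theory of Harish-Chandra subalgebras and Galois orders~\cite{DFO,FO2}.

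Here both ingredients are proved directly. For the first, we assign a real \emph{height} to each entry and raise the highest entry that needs raising. The idea of moving an extremal entry first is already present in the works just cited. The simplification lies in using the height together with a statement that is symmetric in the two tableaux (Lemma~\ref{between}). Graphs, chains and cases then disappear: the verification is the single line~\eqref{key}, and only one induction remains. For the second ingredient, we replace the general theory by the explicit identity~\eqref{identity}. The device behind it, isolating one shift by multiplying on both sides by elements of $\Gamma$, is borrowed from Futorny and Ovsienko~\cite{FO1}. The only representation theory we assume is the construction of the generic tableaux modules (Theorem~\ref{construction}) and two textbook facts, stated before Lemma~\ref{faithful}.

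Section~\ref{s2} fixes notation, and Section~\ref{s3} recalls the definition of a Gelfand--Tsetlin module. Section~\ref{s4} deals with generic modules and proves the uniqueness statement. Section~\ref{s5} contains the bases and the classification, Theorem~\ref{main}.

\section{Notation and conventions}\label{s2}

We work over $\C$, with $n\geq 2$ fixed. The elementary matrices are denoted by $E_{ij}$, and $U$ is the universal enveloping algebra of $\gl(n)$. It is generated by the elements $E_{k,k+1}$, $E_{k+1,k}$ and $E_{kk}$.

A \emph{position} is a pair $(k,i)$ with $1\leq i\leq k\leq n$, and $k$ is its \emph{row}. The coordinates of vectors in $\C^{n(n+1)/2}$ are indexed by positions and written with the corresponding small letter:
\[
L=(l_{ki})=(l_{n1},\dots,l_{nn}\,|\,\cdots\,|\,l_{21},l_{22}\,|\,l_{11}).
\]
Let $\delta^{ki}$ be the standard basis vectors, and let $\cZ\cong\Z^{n(n-1)/2}$ be the lattice spanned by the $\delta^{ki}$ with $k<n$. For $z\in\cZ$ put $|z|=\sum|z_{ki}|$.

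The group $G=S_n\times\dots\times S_1$ permutes the coordinates within each row and preserves $\cZ$. We write $\Lambda$ for the algebra of polynomial functions on $\C^{n(n+1)/2}$, and $\Lambda^G$ for its subalgebra of invariants.

\section{Gelfand--Tsetlin modules}\label{s3}

Embed $\gl(m)$ in $\gl(n)$ as the upper left corner. The centers of the algebras $U(\gl(m))$, $1\leq m\leq n$, generate the \emph{Gelfand--Tsetlin subalgebra} $\Gamma\subset U$. For a $U$-module $M$ and a character $\chi$ of $\Gamma$, put
\[
M(\chi)=\{v\in M : (\ker\chi)^m v=0 \text{ for some } m\geq 1\}.
\]

\begin{Definition}
A \emph{Gelfand--Tsetlin module} is a finitely generated $U$-module $M$ with $M=\bigoplus_\chi M(\chi)$. Its \emph{support} is the set of $\chi$ with $M(\chi)\neq0$.
\end{Definition}

\begin{Remark}\label{eigenvector}
If $0\neq w\in M(\chi)$, then the last nonzero space among $\C w$, $(\ker\chi)w$, $(\ker\chi)^2w,\dots$ is killed by $\ker\chi$. So a nonzero $M(\chi)$ always contains an eigenvector of $\Gamma$ with character $\chi$.
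\end{Remark}

The Harish-Chandra isomorphisms of the $n$ centers combine into an isomorphism $\Gamma\cong\Lambda^G$, see~\cite{Zh,DFO}. We identify the two algebras, with the standard normalization that appears in Theorem~\ref{construction}. Thus the characters of $\Gamma$ are the evaluations $\chi_L\colon\gamma\mapsto\gamma(L)$, and $\chi_L=\chi_{L'}$ exactly when $L'\in G\cdot L$.

\section{Generic Gelfand--Tsetlin modules of $\gl(n)$}\label{s4}

\begin{Definition}
A vector $L$ is \emph{generic} if $l_{ki}-l_{kj}\notin\Z$ whenever $k<n$ and $i\neq j$. A Gelfand--Tsetlin module is \emph{generic} if its support consists of characters $\chi_L$ with $L$ generic.
\end{Definition}

The set $\C^{n(n+1)/2}_{\rm gen}$ of generic vectors is Zariski dense and is stable under $G$ and $\cZ$. To a generic $L$ we attach a symbol $T(L)$, the \emph{tableau} with entries $l_{ki}$. Let $V(T(L))$ be the vector space with basis $\cB(T(L))=\{T(Q):Q\in L+\cZ\}$.

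\begin{Theorem}[{\cite[Section~2.3]{DFO}; see also~\cite[Section~3.2]{Zad}}]\label{construction}
For generic $L$, the Gelfand--Tsetlin formulas
\begin{equation}\label{formulas}
\begin{aligned}
E_{k,k+1}T(Q)&=-\sum_{i=1}^{k}\frac{\prod_{s=1}^{k+1}(q_{ki}-q_{k+1,s})}{\prod_{j\neq i}(q_{ki}-q_{kj})}\,T(Q+\delta^{ki}),\\
E_{k+1,k}T(Q)&=\sum_{i=1}^{k}\frac{\prod_{t=1}^{k-1}(q_{ki}-q_{k-1,t})}{\prod_{j\neq i}(q_{ki}-q_{kj})}\,T(Q-\delta^{ki}),\\
E_{kk}T(Q)&=\Big(k-1+\sum_{i=1}^{k}q_{ki}-\sum_{i=1}^{k-1}q_{k-1,i}\Big)T(Q)
\end{aligned}
\end{equation}
make $V(T(L))$ a $\gl(n)$-module, and $\gamma T(Q)=\gamma(Q)T(Q)$ for all $\gamma\in\Gamma$.
\end{Theorem}

The next two lemmas are well known, and we prove them for completeness.

\begin{Lemma}\label{separation}
Let $L$ be generic. On any finite subset of $L+\cZ$, some $\gamma\in\Gamma$ takes pairwise distinct values. Consequently, a submodule of $V(T(L))$ contains every tableau that occurs with nonzero coefficient in one of its elements.
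\end{Lemma}

\begin{proof}
In a row $k<n$ the entries are distinct modulo $\Z$, so no nontrivial permutation of that row agrees with an integer shift. Hence distinct vectors of $L+\cZ$ lie in distinct $G$-orbits and give distinct characters. The first claim follows, since $\Gamma$ is not a finite union of proper subspaces. For the second, apply Lagrange interpolation polynomials in $\gamma$ to the given element.
\end{proof}

We use two standard facts. First, the Verma module $M(\mu)$ is irreducible if $\mu_i-\mu_j\notin\Z$ for all $i\neq j$ \cite[Chapter~7]{Dix}. Second, only $0\in U$ kills all irreducible finite-dimensional modules. (This is \cite[Theorem~2.5.7]{Dix} for $\mathfrak{sl}(n)$, combined with complete reducibility and the fact that the identity matrix can act by any scalar.) The tableaux realization of $M(\mu)$ used below goes back to~\cite{Maz}.

\begin{Lemma}\label{faithful}
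If $u\in U$ kills every generic tableau, then $u=0$.
\end{Lemma}

\begin{proof}
Take $\mu$ as above and put $l_{ki}=\mu_i-i+1$. Then $L$ is generic, and by~\eqref{formulas} $T(L)$ is a highest weight vector of weight $\mu$. So $U\cdot T(L)\cong M(\mu)$, and $u$ kills $M(\mu)$. The matrix entries of $u$ in a Poincar\'e--Birkhoff--Witt basis of $M(\mu)$ are polynomials in $\mu$. Therefore $u$ kills all Verma modules, and with them all irreducible finite-dimensional modules.
\end{proof}

Iterating~\eqref{formulas}, we can write the action of any $u\in U$ as
\[
uT(L)=\sum_{z\in\cZ}u_z(L)\,T(L+z)\qquad\text{for all generic } L.
\]
Here the $u_z$ are rational functions that depend linearly on $u$, and only finitely many are nonzero. Their denominators are products of factors $l_{ki}-l_{kj}+m$ with $k<n$, $i\neq j$, $m\in\Z$, so they do not vanish at generic vectors. For $\sigma\in G$, the map $T(L)\mapsto T(\sigma L)$ commutes with the operators~\eqref{formulas}. Hence $u_0$ is $G$-invariant.

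\begin{Lemma}\label{diagonal}
Let $R$ be generic, and let $v\neq0$ be a vector in any $U$-module such that $\gamma v=\gamma(R)v$ for all $\gamma\in\Gamma$. If $uv=0$, then $u_0(R)=0$.
\end{Lemma}

\begin{proof}
Let $d\in\Gamma$ be the product of the $G$-translates of a denominator of $u_0$, so that $du_0\in\Gamma$ and $d(R)\neq0$. Choose a finite $G$-stable set $F\subset\cZ\setminus\{0\}$ containing every $z\neq0$ with $u_z\neq0$. By Lemma~\ref{separation}, there is $\gamma\in\Gamma$ with $\gamma(R+z)\neq\gamma(R)$ for all $z\in F$. Put
\[
f(t,L)=d(L)\prod_{z\in F}\big(t-\gamma(L+z)\big)=\sum_j t^jf_j(L),\qquad g(L)=u_0(L)f(\gamma(L),L).
\]
As $F$ is $G$-stable, the polynomials $f_j$ and $g$ are $G$-invariant, that is, they lie in $\Gamma$. For every generic $L$ we have
\[
\sum_j\gamma^j u f_j\,T(L)=\sum_{z}u_z(L)\,f(\gamma(L+z),L)\,T(L+z)=g(L)\,T(L),
\]
because $f(\gamma(L+z),L)=0$ for $z\in F$. By Lemma~\ref{faithful},
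\begin{equation}\label{identity}
\sum_j\gamma^j u f_j=g\qquad\text{in } U.
\end{equation}
Applying this to $v$ gives $g(R)v=\sum_jf_j(R)\gamma^juv=0$. Since $f(\gamma(R),R)\neq0$, we obtain $u_0(R)=0$.
\end{proof}

\begin{Theorem}\label{unique}
For generic $R$ there is, up to isomorphism, at most one irreducible $U$-module $M$ with $M(\chi_R)\neq0$.
\end{Theorem}

\begin{proof}
Let $M$ and $M'$ be two such modules. By Remark~\ref{eigenvector}, they contain eigenvectors $v$ and $v'$ with character $\chi_R$. The left ideals $\Ann v$ and $\Ann v'$ are maximal. If they were different, we could write $1=u+u'$ with $uv=0$ and $u'v'=0$, and Lemma~\ref{diagonal} would give $1=u_0(R)+u'_0(R)=0$. So they coincide, and $M\cong U/\Ann v\cong M'$.
\end{proof}

Following~\cite{FGR}, we call this module the \emph{irreducible module containing $T(R)$}. It is constructed in the next section.

\section{Classification of the irreducible generic modules}\label{s5}

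\begin{Notation}
For a generic vector $Q$, put
\[
\Omega^+(Q)=\{(k,s,t) : 1<k\leq n,\ 1\leq s\leq k,\ 1\leq t<k,\ q_{ks}-q_{k-1,t}\in\Z_{\geq0}\}.
\]
This is the set $\Omega^+(T(Q))$ of~\cite{FGR}.
\end{Notation}

\subsection{Basis for the submodule generated by a tableau}

Fix a generic vector $R$. Throughout this subsection all vectors lie in $R+\cZ$. The first lemma says that a unit move has nonzero coefficient exactly when it removes nothing from $\Omega^+$.

\begin{Lemma}\label{step}
Let $Q=P+\delta^{ki}$ and $E=E_{k,k+1}$, or let $Q=P-\delta^{ki}$ and $E=E_{k+1,k}$. Then $T(Q)$ occurs in $E\,T(P)$ if and only if $\Omega^+(P)\subseteq\Omega^+(Q)$.
\end{Lemma}

\begin{proof}
A triple leaves $\Omega^+$ precisely when its difference drops from $0$ to $-1$. Hence
\begin{align*}
\Omega^+(P)\setminus\Omega^+(P+\delta^{ki})&=\{(k+1,s,i): p_{ki}=p_{k+1,s}\},\\
\Omega^+(P)\setminus\Omega^+(P-\delta^{ki})&=\{(k,i,t): p_{ki}=p_{k-1,t}\}.
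\end{align*}
These sets list the vanishing factors of the corresponding numerators in~\eqref{formulas}.
\end{proof}

Define the \emph{height} of a position $a=(k,i)$ in $Q$ by
\[
h_a(Q)=\operatorname{Re}q_{ki}+k/2.
\]
Call the positions $(k,s)$ and $(k-1,t)$ \emph{linked} if $r_{ks}-r_{k-1,t}\in\Z$. The heights of linked positions differ by $q_{ks}-q_{k-1,t}+\frac12$, so they are never equal. Moreover, $(k,s,t)\in\Omega^+(Q)$ if and only if the two positions are linked and $(k,s)$ has the greater height in $Q$. Thus $\Omega^+(Q)$ records how each linked pair is ordered by height.

\begin{Lemma}\label{between}
If $|P-Q|\geq2$, there is $S\in R+\cZ$ such that $|S-P|$ and $|S-Q|$ are both smaller than $|P-Q|$, and
\[
\Omega^+(P)\cap\Omega^+(Q)\subseteq\Omega^+(S)\subseteq\Omega^+(P)\cup\Omega^+(Q).
\]
\end{Lemma}

\begin{proof}
The statement is symmetric in $P$ and $Q$, so we may assume that $q_a-p_a>0$ for some position $a$. Among such positions choose $a$ with $h_a(P)$ maximal, and put $S=P+\delta^a$. Then $|S-P|=1$ and $|S-Q|=|P-Q|-1$.

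Suppose a linked pair is ordered differently in $P$ and in $S$. Then it consists of $a$ and a position $b$ that $a$ has overtaken, so $h_a(P)<h_b(P)<h_a(P)+1$. The choice of $a$ forces $q_b-p_b\leq0$, and therefore
\begin{equation}\label{key}
h_b(Q)\leq h_b(P)<h_a(P)+1\leq h_a(Q).
\end{equation}
So this pair is ordered in $S$ as it is in $Q$. Hence every linked pair is ordered in $S$ as in $P$ or as in $Q$, which gives both inclusions.
\end{proof}

\begin{Example}
Let $a,b,c,x,y\in\C$ be pairwise distinct modulo $\Z$, and let
\[
P=(a,b,c\,|\,x,y\,|\,x+1),\qquad Q=(a,b,c\,|\,x+1,y\,|\,x+2).
\]
Both sets $\Omega^+$ are empty. In $P$ the height of $(1,1)$ exceeds that of $(2,1)$ by $\frac12$, so $S=P+\delta^{11}$, and $\Omega^+(S)$ is empty as well. Raising $(2,1)$ first would create the triple $(2,1,1)$, which by Lemma~\ref{step} no later move could remove.
\end{Example}

We now recover \cite[Theorem~6.8]{FGR}.

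\begin{Theorem}\label{cyclic}
The submodule $U\cdot T(P)$ of $V(T(R))$ has as a basis the tableaux $T(Q)\in\cB(T(R))$ with $\Omega^+(P)\subseteq\Omega^+(Q)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{step}, these tableaux span a submodule, and it contains $T(P)$. It remains to show that $\Omega^+(P)\subseteq\Omega^+(Q)$ implies $T(Q)\in U\cdot T(P)$. We prove this for all pairs $P$, $Q$ by induction on $|P-Q|$. For $|P-Q|\leq1$ it follows from Lemmas~\ref{step} and~\ref{separation}. For $|P-Q|\geq2$, the vector $S$ of Lemma~\ref{between} satisfies $\Omega^+(P)\subseteq\Omega^+(S)\subseteq\Omega^+(Q)$. By induction, $T(Q)\in U\cdot T(S)\subseteq U\cdot T(P)$.
\end{proof}

\subsection{Basis for the irreducible module containing a tableau}

\begin{Definition}[{cf.~\cite[Definition~6.13]{FGR}}]\label{equivalence}
Let $\sim$ be the equivalence relation on $\C^{n(n+1)/2}_{\rm gen}$ generated by the following two rules:
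\begin{itemize}
\item[(a)] $Q\sim R$ if $Q-R\in\cZ$ and $\Omega^+(Q)=\Omega^+(R)$;
\item[(b)] $Q\sim R$ if $Q\in G\cdot R$.
\end{itemize}
\end{Definition}

\begin{Theorem}[{\cite[Theorem~6.14]{FGR}}]\label{main}
For every generic $R$, the irreducible module $N(R)$ containing $T(R)$ exists and is a generic Gelfand--Tsetlin module. It has the basis
\[
\cI(T(R))=\{T(Q)\in\cB(T(R)) : \Omega^+(Q)=\Omega^+(R)\},
\]
on which $\gl(n)$ acts by the formulas~\eqref{formulas}, with tableaux outside $\cI(T(R))$ read as zero. The assignment $R\mapsto N(R)$ induces a bijection from $\C^{n(n+1)/2}_{\rm gen}/{\sim}$ onto the set of isomorphism classes of irreducible generic Gelfand--Tsetlin modules.
\end{Theorem}

\begin{proof}
Put $W=U\cdot T(R)$. By Theorem~\ref{cyclic}, the tableaux $T(Q)\in\cB(T(R))$ with $\Omega^+(Q)\supsetneq\Omega^+(R)$ span a submodule $K$ of $W$. The quotient $W/K$ has the basis $\cI(T(R))$ and the stated action. By Lemma~\ref{separation}, a submodule of $W$ strictly containing $K$ contains a tableau from $\cI(T(R))$. By Theorem~\ref{cyclic}, this tableau generates $W$. So $W/K$ is irreducible.

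The basis $\cI(T(R))$ consists of eigenvectors of $\Gamma$. Hence $W/K$ is a generic Gelfand--Tsetlin module with support $\{\chi_Q:T(Q)\in\cI(T(R))\}$, and this set contains $\chi_R$. By Theorem~\ref{unique}, $W/K$ is the irreducible module $N(R)$ containing $T(R)$.

Every irreducible generic Gelfand--Tsetlin module has some $\chi_R$ with $R$ generic in its support. By Theorem~\ref{unique} it is isomorphic to $N(R)$. The same theorem shows that $N(Q)\cong N(R)$ if and only if $\chi_Q$ lies in the support of $N(R)$, that is, if and only if
\[
T(\sigma Q)\in\cI(T(R))\quad\text{for some }\sigma\in G.
\]
This condition implies $Q\sim\sigma Q\sim R$. Conversely, it holds under each of the two rules of Definition~\ref{equivalence}, so $Q\sim R$ implies $N(Q)\cong N(R)$.
\end{proof}

\end{document}
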